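# A Mazur–Ulam–Wigner theorem for complex normed spaces, and its uniform stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be arbitrary real or complex normed spaces, and let $d(x,y)=\min_{|\alpha|=1}\|x-\alpha y\|$. We prove that every surjection $X\to Y$ preserving $d$ is a linear or conjugate-linear isometry multiplied by a unimodular function. For Banach spaces, we prove that every surjection preserving $d$ up to an additive error $\varepsilon$ lies within $6\varepsilon$ of such a map. No smoothness, convexity or separability is assumed. Both results also hold over the quaternions, except in dimension two, where they fail.

## 1. Introduction

### Previous results

A map $f:X\to Y$ between real normed spaces is a *phase-isometry* if
$$\{\|f(x)+f(y)\|,\|f(x)-f(y)\|\}=\{\|x+y\|,\|x-y\|\}\qquad(x,y\in X).$$
Motivated by Wigner's theorem, Maksa and Páles [11] asked when such a map is a linear isometry multiplied by a sign function. Tan and Huang [13] proved this for surjective $f$ when $X$ is smooth, of $\mathcal L^\infty(\Gamma)$-type, or $\ell^1(\Gamma)$. Ilišević, Omladič and Turnšek [8] then proved it for surjections between all real normed spaces. The real equation involving only $\min\|x\pm y\|$ was studied in [6].

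Wigner's theorem itself concerns complex spaces. For *smooth* real or complex normed spaces, Ilišević and Turnšek [9] proved a version for surjections preserving the modulus of the semi-inner product. We know of no earlier theorem covering arbitrary complex normed spaces. The midpoint argument of [8] rests on the fact that $X\to X/\{\pm1\}$ is a local isometry away from $0$. This fails when $\{\pm1\}$ is replaced by the circle.

For approximate phase-isometries of real spaces, Dai, Que, Sun and Zheng [4] proved a weak stability inequality for weak\*-exposed functionals. The preprint [1] treats sharp stability in real $L^p$ spaces. It obtains uniform approximation by linear isometries for real targets that are uniformly convex and uniformly smooth.

### New results

Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, with scalars acting on the left, and let $\mathbb T=\{\alpha\in\mathbb K:|\alpha|=1\}$. On a normed space over $\mathbb K$ put
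$$d(x,y)=\min_{\alpha\in\mathbb T}\|x-\alpha y\|.$$
This is the quotient metric of $X/\mathbb T$. A *Wigner isometry* is a surjective isometry that is $\mathbb K$-linear or, when $\mathbb K=\mathbb C$, conjugate-linear. Wigner isometries preserve $d$.

**When $\mathbb K=\mathbb H$, we assume $\dim X\neq2$.** There is no restriction over $\mathbb R$ or $\mathbb C$.

**Theorem A.** *Let $X,Y$ be normed spaces over $\mathbb K$. Suppose that $f:X\to Y$ satisfies $\mathbb Tf(X)=Y$ and*
$$d(f(x),f(y))=d(x,y)\qquad(x,y\in X).$$
*Then $f(x)=\sigma(x)Ux$ for a Wigner isometry $U:X\to Y$ and a function $\sigma:X\to\mathbb T$.*

In particular, a surjection between complex normed spaces satisfies the complex phase-isometry equation
$$\{\|f(x)-\alpha f(y)\|:\alpha\in\mathbb T\}=\{\|x-\alpha y\|:\alpha\in\mathbb T\}\qquad(x,y\in X)$$
if and only if it is phase equivalent to a linear or conjugate-linear isometry.

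**Theorem B.** *Let $X,Y$ be Banach spaces over $\mathbb K$ and let $\varepsilon\ge0$. Suppose that $f:X\to Y$ satisfies*
$$|d(f(x),f(y))-d(x,y)|\le\varepsilon\qquad(x,y\in X).\tag{1}$$
*Suppose also that $f$ is surjective or, more generally, that*
$$0\in f(X)\qquad\text{and}\qquad\delta:=\sup_{y\in Y}\inf_{x\in X}d(y,f(x))<\infty .$$
*Then there is a Wigner isometry $U:X\to Y$ such that*
$$d(f(x),Ux)\le6\varepsilon\qquad\text{and}\qquad\big||q(f(x))|-|q(Ux)|\big|\le3\varepsilon\|q\|$$
*for all $x\in X$ and $q\in Y^*$. If $\dim X\ge2$, then $U$ is unique up to a constant factor in $\mathbb T$.*

We claim Theorem A as new over $\mathbb C$ and $\mathbb H$. We claim Theorem B, for arbitrary Banach spaces, as new over all three scalar systems. We do not claim that $6$ is optimal, or that it improves the constants of [1] on the special spaces treated there.

Over $\mathbb R$, condition (1) holds whenever the sum and the absolute difference of $\|x+y\|$ and $\|x-y\|$ are both preserved up to $\varepsilon$. Thus Theorem B covers all surjective $\varepsilon$-phase-isometries between Banach spaces in the sense of [4].

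### Method

The main lemma of [13], which follows ideas of Figiel [5] and Cheng, Dong and Zhang [3], transfers *weak\*-exposed* functionals from $X$ to $Y$ up to sign. In nonsmooth spaces these functionals carry too little information (Example 1 in Section 6).

Our main step, Proposition 3, transfers *every* functional. Far from the origin, $X/\mathbb T$ looks like a real Banach space, and there the classical theory of approximate isometries linearizes $f$. The triangle inequality carries this information back to every point of $X$. The problem then reduces to Wigner's theorem in finite-dimensional inner product spaces.

## 2. Preliminaries

We write $X^*$ for the bounded $\mathbb K$-linear functionals and $B_{X^*}$ for its closed unit ball. The map $p\mapsto\operatorname{Re}p$ is an isometric bijection onto the dual of the underlying real space. Hence the Hahn–Banach and Alaoglu theorems are available for each $\mathbb K$. We use constantly that
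$$|p(x)|=\max_{\alpha\in\mathbb T}\operatorname{Re}p(\alpha x),\qquad\big||p(x)|-|p(y)|\big|\le d(x,y)\qquad(p\in B_{X^*}).$$

The function $d$ is a pseudometric. It satisfies $d(x,0)=\|x\|$, and $d(x,y)=0$ exactly when $y\in\mathbb Tx$. If $X$ is a Banach space, then $d$ is complete. Indeed, a rapidly $d$-Cauchy sequence becomes norm-Cauchy after successive changes of phase.

We use three published theorems.

**(SV)** (Šemrl and Väisälä [12].) *Let $V,W$ be real Banach spaces. Suppose that $G:V\to W$ satisfies $G(0)=0$, $\sup_{w\in W}\operatorname{dist}(w,G(V))<\infty$, and $\big|\|Gv-Gv'\|-\|v-v'\|\big|\le c$ for all $v,v'$. Then there is a surjective linear isometry $D:V\to W$ with $\|Gv-Dv\|\le2c$ for all $v$.*

**(W)** (Wigner's theorem; see [2] and [14, Ch. IV], which include the quaternionic case.) *Let $E,E'$ be finite-dimensional inner product spaces over $\mathbb K$, with $\dim E\ne2$ if $\mathbb K=\mathbb H$. Suppose that $F:E\to E'$ satisfies $\mathbb TF(E)=E'$ and $|\langle Fx,Fy\rangle|=|\langle x,y\rangle|$ for all $x,y$. Then there is a Wigner isometry $U:E\to E'$ with $Ux\in\mathbb TFx$ for all $x$.*

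**(J)** (John [10].) *Let $(\cdot|\cdot)$ be the inner product defined by the unique ellipsoid of maximal volume in the unit ball of an $N$-dimensional real normed space. There are finitely many vectors $u_i$ and weights $c_i>0$ with $\sum c_i=N$ such that $(z|u_i)\le\|z\|$ and $(z|z)=\sum c_i(z|u_i)^2$ for all $z$.*

The first lemma says that the moduli of all functionals determine a vector, stably, up to phase.

**Lemma 1.** *In every normed space over $\mathbb K$,*
$$d(x,y)\le2\sup_{p\in B_{X^*}}\big||p(x)|-|p(y)|\big|.$$

*Proof.* Assume $d(x,y)>0$. Let $E=\operatorname{span}_{\mathbb K}\{x,y\}$ and $k=\dim_{\mathbb R}\mathbb K$. By uniqueness, the John ellipsoid of $E$ is $\mathbb T$-invariant. Its norm $|\cdot|_2$ therefore comes from a $\mathbb K$-valued inner product $\langle\cdot,\cdot\rangle$, linear in the first variable.

In (J), replace $z$ by $\alpha z$ and average over $\alpha\in\mathbb T$. Since $|\langle z,u_i\rangle|\le\|z\|$ and $\sum c_i\le 2k$, we obtain
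$$\|z\|^2\le|z|_2^2=\frac1k\sum c_i|\langle z,u_i\rangle|^2\le2\|z\|^2\qquad(z\in E).$$

Change the phase of $y$ so that $\langle x,y\rangle$ is real. In the real span of $x,y$, choose $e$ with $|e|_2=1$ that makes an angle at most $\pi/4$ with each of the lines $\mathbb R(x+y)$ and $\mathbb R(x-y)$. The functional $\langle\cdot,e\rangle/\sqrt2$ extends to some $p\in B_{X^*}$. Since $p(x)$ and $p(y)$ are real,
$$\big||p(x)|-|p(y)|\big|=\min_\pm|p(x\pm y)|\ge\tfrac12\min_\pm|x\pm y|_2\ge\tfrac12d(x,y).\qquad\square$$

Next we describe $X/\mathbb T$ at infinity. Fix a free ultrafilter $\omega$ on $\mathbb N$, and put $\mathbb I=\{\beta\in\mathbb K:\operatorname{Re}\beta=0\}$.

Let $X$ be a Banach space, and let $a=(a_n)$ be a sequence in $X$ with $\|a_n\|\to\infty$. On the real vector space $\ell_\infty(X)$ of bounded sequences define the seminorm
$$\|z\|_a=\lim_\omega\operatorname{dist}(z_n,\mathbb Ia_n).$$
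Let $X_a$ be the quotient by its kernel. This is the ultraproduct of the real Banach spaces $X/\mathbb Ia_n$, so it is a real Banach space. We denote a sequence and its class by the same letter, and we regard vectors of $X$ as constant sequences.

**Lemma 2.** *For $z,z'\in\ell_\infty(X)$,*
$$\lim_\omega d(a_n+z_n,\,a_n+z_n')=\|z-z'\|_a.$$

*Proof.* For $\alpha_n\in\mathbb T$, write $\alpha_n=\operatorname{Re}\alpha_n+\beta_n$ with $\beta_n\in\mathbb I$. Since $1-\operatorname{Re}\alpha_n=\frac12|1-\alpha_n|^2$,
$$(a_n+z_n)-\alpha_n(a_n+z_n')=(z_n-z_n'-\beta_na_n)+\tfrac12|1-\alpha_n|^2a_n+(1-\alpha_n)z_n'.$$
The last two terms tend to zero whenever $|1-\alpha_n|=O(1/\|a_n\|)$.

If $\alpha_n$ minimizes the norm of the left side, then that norm is at most $\|z_n-z_n'\|$. Hence $(1-\alpha_n)a_n$ is bounded, which proves "$\ge$".

Conversely, let $\beta_n\in\mathbb I$ minimize $\|z_n-z_n'-\beta_na_n\|$. Then $|\beta_n|=O(1/\|a_n\|)$. Taking $\alpha_n=\sqrt{1-|\beta_n|^2}+\beta_n$ for large $n$ proves "$\le$". $\square$

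## 3. Transfer of all functionals

In Sections 3 and 4, $X$ and $Y$ are Banach spaces. Call $f:X\to Y$ a *$c$-equivalence* if:

- $f(0)=0$;
- (1) holds with $c$ in place of $\varepsilon$;
- for each $y\in Y$ there is $x\in X$ with $d(y,f(x))\le c$.

**Proposition 3.** *Let $f$ be a $c$-equivalence. For every $p\in B_{X^*}$ there is $q\in B_{Y^*}$ such that*
$$\big||q(f(x))|-|p(x)|\big|\le8c\qquad(x\in X).\tag{2}$$

*Proof.* In Steps 1–4 we assume that $p(u)=1$ for some unit vector $u$. Put $a_n=nu$ and $b_n=f(nu)$. Then $\big|\|b_n\|-n\big|\le c$, so both $X_a$ and $Y_b$ are defined.

*Step 1: linearization at infinity.* For each $z\in\ell_\infty(X)$ choose $\Phi z\in\ell_\infty(Y)$ with
$$b_n+(\Phi z)_n\in\mathbb Tf(a_n+z_n),\qquad\|(\Phi z)_n\|=d(b_n,f(a_n+z_n))\le\|z_n\|+c.$$
Then $\Phi0=0$. Lemma 2, applied in both spaces, gives
$$\big|\|\Phi z-\Phi z'\|_b-\|z-z'\|_a\big|\le c.\tag{3}$$

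Given $w\in\ell_\infty(Y)$, choose $x_n$ with $d(b_n+w_n,f(x_n))\le c$. Then $d(x_n,a_n)\le\|w_n\|+2c$. So there is a bounded sequence $z$ with $a_n+z_n\in\mathbb Tx_n$. Since $d(f(a_n+z_n),f(x_n))\le c$, Lemma 2 gives $\|\Phi z-w\|_b\le2c$.

Choose one representative of each class in $X_a$, using $0$ for the zero class. Applying $\Phi$ to these representatives defines a map $X_a\to Y_b$. By (3), changing a representative changes its image by at most $c$. Thus (SV) applies, and gives a surjective real-linear isometry $D:X_a\to Y_b$ with
$$\|\Phi z-Dz\|_b\le3c\qquad(z\in\ell_\infty(X)).\tag{4}$$

*Step 2: the functional $q$.* Since $p(a_n)=n$, the functional $\operatorname{Re}p$ vanishes on $\mathbb Ia_n$. Hence
$$P(z)=\lim_\omega\operatorname{Re}p(z_n)$$
defines a real functional of norm at most one on $X_a$. Put $L=P\circ D^{-1}$. On constant sequences we have $|L(y)|\le\|y\|_b\le\|y\|$. So there is $q\in B_{Y^*}$ with $\operatorname{Re}q(y)=L(y)$ for all $y\in Y$.

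We claim that, for all $w\in\ell_\infty(Y)$ and $x\in X$,
$$\lim_\omega\big[d(b_n+w_n,f(x))-n\big]\ge L(w)-|p(x)|-4c.\tag{5}$$
To see this, choose $z$ with $Dz=w$ in $Y_b$. By Lemma 2 and (4),
$$\lim_\omega d(f(a_n+z_n),b_n+w_n)\le3c.$$
On the other hand,
$$d(f(a_n+z_n),f(x))\ge d(a_n+z_n,x)-c\ge n+\operatorname{Re}p(z_n)-|p(x)|-c.$$
Since $P(z)=L(w)$, the triangle inequality gives (5).

*Step 3: the upper bound.* Fix $x\in X$ and $\alpha\in\mathbb T$, and apply (5) to the constant sequence $w=\alpha f(x)$. We have
$$d(b_n+\alpha f(x),f(x))\le\|b_n\|\le n+c.$$
Therefore $\operatorname{Re}q(\alpha f(x))\le|p(x)|+5c$. Maximizing over $\alpha$ gives $|q(f(x))|\le|p(x)|+5c$.

*Step 4: the lower bound.* Fix $x$ and $\alpha$ again, and now let $w=\Phi(\alpha x)$. By (4),
$$L(w)\ge\operatorname{Re}p(\alpha x)-3c.$$
Also,
$$d(b_n+w_n,f(x))=d(f(a_n+\alpha x),f(x))\le n+c.$$
Choose $\gamma_n\in\mathbb T$ with $\|b_n+w_n-\gamma_nf(x)\|\le n+c$, and let $\gamma=\lim_\omega\gamma_n$. Apply (5) to the sequence $w-\gamma f(x)$ and the point $0$:
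$$c\ge\lim_\omega\big[\|b_n+w_n-\gamma f(x)\|-n\big]\ge L(w)-\operatorname{Re}q(\gamma f(x))-4c.$$
Thus $\operatorname{Re}p(\alpha x)\le|q(f(x))|+8c$. Maximizing over $\alpha$ completes the proof of (2) for this $p$.

*Step 5: arbitrary $p$.* Let $S\subset X$ be finite, and let $\theta\le1$ be the norm of $p$ on $\operatorname{span}S$. If $\theta=0$, then $q=0$ satisfies (2) on $S$. Otherwise, by Hahn–Banach, $p$ agrees on $\operatorname{span}S$ with $\theta p_0$, where $p_0\in X^*$ has norm one and attains its norm. Steps 1–4 give a functional $q_0$ for $p_0$, and then $\theta q_0$ satisfies (2) on $S$.

For each $x$, inequality (2) defines a weak\*-closed subset of $B_{Y^*}$. We have shown that these sets have the finite intersection property. By compactness they have a common point. $\square$

## 4. Construction of the linear isometry

We first remove the error by rescaling, as in Hyers and Ulam [7].

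**Proposition 4.** *Let $f$ be a $c$-equivalence. There is a map $F:X\to Y$ such that:*

1. *$\sup_xd(f(x),Fx)<\infty$;*
2. *$F0=0$, $F$ preserves $d$, and $\mathbb TF(X)=Y$;*
3. *for each $p\in X^*$ there is $q\in Y^*$ with $|q(Fx)|=|p(x)|$ for all $x$.*

*Proof.* Choose $h:Y\to X$ with $h(0)=0$ and $d(f(h(y)),y)\le c$ for all $y$. Then $d(h(f(x)),x)\le2c$, and $h$ is a $3c$-equivalence.

Let $q\in B_{Y^*}$. Proposition 3 applied to $h$ gives $p\in B_{X^*}$ with $\big||p(h(y))|-|q(y)|\big|\le24c$ for all $y$. Taking $y=f(x)$, we get
$$\big||q(f(x))|-|p(x)|\big|\le C:=26c\qquad(x\in X).\tag{6}$$
Call a pair $(p,q)\in B_{X^*}\times B_{Y^*}$ *matched* if it satisfies (6). We have just shown that every $q\in B_{Y^*}$ belongs to a matched pair. By Proposition 3, so does every $p\in B_{X^*}$.

Put $f_n(x)=f(nx)/n$. For a matched pair,
$$\big||q(f_n(x))|-|p(x)|\big|\le C/n.\tag{7}$$
Since every $q\in B_{Y^*}$ occurs in (7), Lemma 1 yields
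$$d(f_n(x),f_m(x))\le2C(1/n+1/m).$$
Let $Fx$ be a $d$-limit of $(f_n(x))$. Then $d(f_n(x),Fx)\le2C/n$, and the case $n=1$ is assertion 1. Passing to the limit in (7), and scaling $p$ and $q$, gives assertion 3.

Clearly $F0=0$. The map $F$ preserves $d$ because $f_n$ does so up to $c/n$. Finally, given $y\in Y$, put $x_n=h(ny)/n$. Then $d(Fx_n,y)\le(2C+c)/n$. Hence $(x_n)$ is $d$-Cauchy, and any limit $x$ satisfies $y\in\mathbb TFx$. $\square$

We need a standard uniqueness fact.

**Lemma 5.** *Let $\dim E\ge2$, and let $U,V:E\to Y$ be injective maps, each linear or (over $\mathbb C$) conjugate-linear. If $Vx\in\mathbb TUx$ for all $x$, then $V=\alpha U$ for a single $\alpha\in\mathbb T$ in the centre of $\mathbb K$.*

*Proof.* Write $Vx=\alpha(x)Ux$ for $x\ne0$. If $x,x'$ are independent, so are $Ux,Ux'$. Additivity then gives $\alpha(x)=\alpha(x+x')=\alpha(x')$. Two dependent vectors can be compared with a third one independent of them. So $\alpha$ is constant. Over $\mathbb H$, linearity of $U$ and $V$ forces $\alpha$ to commute with every scalar. $\square$

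**Proposition 6.** *For $F$ as in Proposition 4, there is a Wigner isometry $U:X\to Y$ with $Ux\in\mathbb TFx$ for all $x$.*

*Proof.* Say that $q$ *corresponds* to $p$ if $|q\circ F|=|p|$. Let $E\subset X$ be a finite-dimensional subspace, and put $E'=\mathbb TF(E)$.

*The set $E'$ is a subspace.* If $y\notin E'$, then $y\in\mathbb TFx$ for some $x\notin E$. Choose $p\in X^*$ vanishing on $E$ but not at $x$. A corresponding $q$ vanishes on $E'$ but not at $y$. Thus $E'$ is an intersection of kernels of functionals.

*The map $F$ satisfies Wigner's equation on $E$.* Choose $p_1,\dots,p_m\in X^*$ whose restrictions are coordinates on $E$. Let $q_1,\dots,q_m$ correspond to them. On $E$ and $E'$, respectively, define
$$\langle x,x'\rangle=\sum_jp_j(x)\overline{p_j(x')},\qquad\langle y,y'\rangle=\sum_jq_j(y)\overline{q_j(y')}.$$
The associated seminorms satisfy $|\alpha Fx|_2=|x|_2$ for $x\in E$ and $\alpha\in\mathbb T$. Hence the second form is also positive definite, and $\dim E'\le m$.

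Fix $0\ne x\in E$. The functional $\langle\cdot,x\rangle$ extends to $X$. A corresponding functional on $Y$ restricts on $E'$ to $\langle\cdot,v\rangle$ for some $v\in E'$. Thus
$$|\langle Fz,v\rangle|=|\langle z,x\rangle|\qquad(z\in E).$$
Taking the supremum over $|z|_2\le1$ gives $|v|_2=|x|_2$. Taking $z=x$ then gives equality in the Cauchy–Schwarz inequality for $Fx$ and $v$. Hence $v\in\mathbb TFx$, and so
$$|\langle Fz,Fx\rangle|=|\langle z,x\rangle|\qquad(x,z\in E).$$
By (W), unless $\mathbb K=\mathbb H$ and $\dim E=2$, there is a linear or conjugate-linear bijection $U_E:E\to E'$ with $U_Ex\in\mathbb TFx$ for all $x\in E$.

*Gluing.* If $\dim X<\infty$, take $U=U_X$. Otherwise fix a three-dimensional subspace $E_0$. By Lemma 5, for each finite-dimensional $E\supset E_0$ we can multiply $U_E$ by a central phase so that it extends $U_{E_0}$. By Lemma 5 again, these normalized maps are compatible under inclusion. They define a map $U:X\to Y$, which is linear or conjugate-linear according to the type of $U_{E_0}$.

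In both cases $Ux\in\mathbb TFx$ for all $x$. Therefore $\|Ux\|=d(Fx,F0)=\|x\|$, and $U(X)=\mathbb TU(X)=\mathbb TF(X)=Y$. $\square$

## 5. The constant, and proofs of the theorems

The next proposition turns any finite error bound into one that depends only on $\varepsilon$.

**Proposition 7.** *Let $g:X\to X$ satisfy (1). Suppose that $M=\sup_xd(g(x),x)<\infty$ and that $g(x_0)=0$ for some $x_0$. Then*
$$\big||p(g(x))|-|p(x)|\big|\le3\varepsilon\qquad(x\in X,\ p\in B_{X^*}).$$

*Proof.* After changing the phases of the values of $g$, we may assume $\|g(x)-x\|\le M$ for all $x$.

Let $E\ne\{0\}$ be a finite-dimensional subspace of $X$. Call $\varphi\in B_{E^*}$ *exposed* if, for some unit vector $v\in E$, it is the only element of $B_{E^*}$ with $\varphi(v)=1$. Points of differentiability of the norm are dense in $E$. Hence $\|z\|=\sup\operatorname{Re}\varphi(z)$ for $z\in E$, where the supremum is over exposed $\varphi$.

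*Step 1. If $E$ contains $x_0,g(0),x,g(x)$ and $\varphi\in B_{E^*}$ is exposed, then*
$$\big||\varphi(g(x))|-|\varphi(x)|\big|\le2\varepsilon.\tag{8}$$

This is a variant of the smooth-point argument of [5, 3, 13]. Let $v$ expose $\varphi$, and let $v_n\in X$ be such that $v_n-nv$ is bounded. We first show that
$$d(v_n,y)-\|v_n\|\longrightarrow-|\varphi(y)|\qquad(y\in E).\tag{9}$$
Choose $\alpha\in\mathbb T$ with $\varphi(\alpha y)=|\varphi(y)|$. Choose $\psi_n,\psi_n'\in B_{X^*}$ with $\psi_n(v_n)=\|v_n\|$ and $\psi_n'(v_n-\alpha y)=\|v_n-\alpha y\|$. Both $\psi_n(v)$ and $\psi_n'(v)$ tend to $1$. By compactness of $B_{E^*}$, the restrictions of both sequences to $E$ therefore tend to $\varphi$. Now (9) follows from
$$-|\psi_n(y)|\le d(v_n,y)-\|v_n\|\le\|v_n-\alpha y\|-\|v_n\|\le-\operatorname{Re}\psi_n'(\alpha y).$$

Apply (9) to $v_n=nv$ and to $v_n=g(nv)$, and put $r=\lim_\omega(\|g(nv)\|-n)$. By (1),
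$$\big||\varphi(g(y))|-|\varphi(y)|-r\big|\le\varepsilon\qquad\text{whenever }y,g(y)\in E.$$
The choice $y=0$ gives $r\ge-\varepsilon$, and the choice $y=x_0$ gives $r\le\varepsilon$. The choice $y=x$ now gives (8).

*Step 2. Let $\|u\|=1$ and $z\in X$. For $n\ge1$ put $x_n=nu+z$ and $e_n=g(x_n)-x_n$. Then, for both signs,*
$$\|nu\pm e_n\|\le n+2\varepsilon+o(1).\tag{10}$$

Fix a sign. Choose an exposed functional $\varphi_n$ on $\operatorname{span}\{u,z,e_n,x_0,g(0)\}$ with
$$\operatorname{Re}\varphi_n(nu\pm e_n)\ge\|nu\pm e_n\|-1/n.$$
Since $(e_n)$ is bounded, $\varphi_n(u)\to1$. Put $\lambda_n=\varphi_n(x_n)$ and $\mu_n=\varphi_n(e_n)$. Then $\lambda_n/n\to1$ and $(\mu_n)$ is bounded, so
$$|\lambda_n+\mu_n|-|\lambda_n|=\frac{2\operatorname{Re}(\mu_n\overline{\lambda_n})+|\mu_n|^2}{|\lambda_n+\mu_n|+|\lambda_n|}=\operatorname{Re}\mu_n+o(1).$$
By (8) at the point $x_n$, we get $|\operatorname{Re}\mu_n|\le2\varepsilon+o(1)$. Since $\|nu\pm e_n\|\le n+|\operatorname{Re}\mu_n|+1/n$, this proves (10).

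*Step 3. Conclusion.* Fix $x$. Only the restriction of $p$ to $\operatorname{span}\{x,g(x)\}$ matters. So, as in Step 5 of Proposition 3, we may assume $p(u)=1$ for some unit vector $u$. Let $\alpha\in\mathbb T$.

First use Step 2 with $z=\alpha x$. From $n-\operatorname{Re}p(e_n)\le\|nu-e_n\|$ we get $\operatorname{Re}p(e_n)\ge-2\varepsilon-o(1)$. Since $d(x_n,x)\le n$,
$$n+\varepsilon\ge d(g(x_n),g(x))\ge n+\operatorname{Re}p(\alpha x)-2\varepsilon-o(1)-|p(g(x))|.$$
Letting $n\to\infty$ and maximizing over $\alpha$ gives $|p(x)|\le|p(g(x))|+3\varepsilon$.

Next use Step 2 with $z=\alpha g(x)$. Now $d(g(x_n),g(x))\le\|nu+e_n\|$, so
$$n+\operatorname{Re}p(\alpha g(x))-|p(x)|\le d(x_n,x)\le n+3\varepsilon+o(1).$$
Hence $|p(g(x))|\le|p(x)|+3\varepsilon$. $\square$

**Proof of Theorem B.** Changing the value of $f$ at $0$ to $0$ produces a $c$-equivalence with $c=\varepsilon+\delta+\|f(0)\|+1$. Propositions 4 and 6 give a Wigner isometry $U$ with $\sup_xd(f(x),Ux)<\infty$. Finiteness of this supremum is unaffected by changing one value, so it holds for the original $f$.

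Apply Proposition 7 to $g=U^{-1}\circ f$, with the original $f$. For $q\in Y^*$, either $q\circ U$ or its complex conjugate belongs to $X^*$ and has norm $\|q\|$. Therefore
$$\big||q(f(x))|-|q(Ux)|\big|\le3\varepsilon\|q\|.$$
Lemma 1 now gives $d(f(x),Ux)\le6\varepsilon$.

If $V$ is another such Wigner isometry, then $d(Ux,Vx)=d(U(nx),V(nx))/n\le12\varepsilon/n$ for all $n$. So $Vx\in\mathbb TUx$ for all $x$, and Lemma 5 gives the uniqueness statement. $\square$

**Proof of Theorem A.** Let $\widehat X,\widehat Y$ be the completions. For $x\in\widehat X\setminus X$, choose $x_n\in X$ with $x_n\to x$, and define $f(x)$ to be a $d$-limit of $(f(x_n))$ in $\widehat Y$. The extended map preserves $d$. Since $\mathbb Tf(X)=Y$, its range is $d$-dense and contains $0$.

Theorem B with $\varepsilon=0$ gives a Wigner isometry $U:\widehat X\to\widehat Y$ with $f(x)\in\mathbb TUx$ for all $x$. Finally $U(X)=\mathbb TU(X)=\mathbb Tf(X)=Y$, so the restriction of $U$ to $X$ is the required map. $\square$

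**Corollary 8.** *Let $X,Y$ be complex Banach spaces. If $X/\mathbb T$ and $Y/\mathbb T$ are at finite Gromov–Hausdorff distance, then $X$ and $Y$ are linearly or conjugate-linearly isometric.*

*Proof.* A correspondence of finite distortion between the two quotients gives a map $f:X\to Y$ with finite $\varepsilon$ and $\delta$. Both remain finite after redefining $f(0)=0$. Apply Theorem B. $\square$

## 6. The hypotheses are needed

**Example 1 (the minimum cannot be replaced by the maximum).** On complex $\ell_\infty^2$, let $f(z_1,z_2)=(z_1,\overline{z_2})$. This is a surjective isometry for the norm. It preserves
$$\max_{\alpha\in\mathbb T}\|x-\alpha y\|=\max_j(|x_j|+|y_j|),$$
and it preserves the modulus of every extreme functional of the dual ball. Yet $f(i,i)\notin\mathbb Tf(1,1)$, so $f$ is not phase equivalent to a Wigner isometry. This also shows why transferring only exposed functionals is not enough.

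**Example 2 (some surjectivity is needed).** Define $f:\mathbb K\to\ell_\infty^2$ by $f(t)=(|t|,\sqrt{1+|t|}-1)$. Between vectors with nonnegative coordinates, $d$ equals the norm distance. Hence $f$ preserves $d$. Its second coordinate is unbounded and sublinear, so $f$ is not at bounded $d$-distance from any linear or conjugate-linear map.

**Example 3 (normalization and order of the error).** On $\mathbb K$, the map $t\mapsto|t|+1$ has $\varepsilon=0$ and $\delta=1$. So the condition $0\in f(X)$ cannot be omitted from Theorem B. The map given by $f(0)=0$ and $f(t)=|t|+\varepsilon$ for $t\neq0$ satisfies all the hypotheses and has error exactly $\varepsilon$. So the best universal constant in the bound for $d(f(x),Ux)$ lies in $[1,6]$.

**Example 4 (quaternionic dimension two).** This exception is classical [2]. On the Hilbert space $\mathbb H^2$, let $f(x)$ be any vector orthogonal to $x$ with the same norm. Then $\mathbb Tf(\mathbb H^2)=\mathbb H^2$, and Parseval's identity gives $|\langle f(x),f(y)\rangle|=|\langle x,y\rangle|$. Thus $f$ preserves $d$. A linear isometry $U$ phase equivalent to $f$ would satisfy $Ux\perp x$ for all $x$. This is impossible, because $U$ is complex-linear and invertible, and so has an eigenvector with nonzero eigenvalue.

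## References

1. *Sharp stability for approximate phase isometries in real $L^p$ spaces*, preprint, arXiv:2612.08841 (2026).
2. V. Bargmann, *Note on Wigner's theorem on symmetry operations*, J. Math. Phys. 5 (1964), 862–868.
3. L. Cheng, Y. Dong and W. Zhang, *On stability of nonlinear non-surjective $\varepsilon$-isometries of Banach spaces*, J. Funct. Anal. 264 (2013), 713–734.
4. D. Dai, H. Que, L. Sun and B. Zheng, *On a universal inequality for approximate phase isometries*, Acta Math. Sci. 44 (2024).
5. T. Figiel, *On non linear isometric embeddings of normed linear spaces*, Bull. Acad. Polon. Sci. 16 (1968), 185–188.
6. X. Huang and D. Tan, *Min-phase-isometries and Wigner's theorem on real normed spaces*, Results Math. 77 (2022).
7. D. H. Hyers and S. M. Ulam, *On approximate isometries*, Bull. Amer. Math. Soc. 51 (1945), 288–292.
8. D. Ilišević, M. Omladič and A. Turnšek, *Phase-isometries between normed spaces*, Linear Algebra Appl. 612 (2021), 99–111.
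9. D. Ilišević and A. Turnšek, *On Wigner's theorem in smooth normed spaces*, Aequationes Math. 94 (2020), 1257–1267.
10. F. John, *Extremum problems with inequalities as subsidiary conditions*, in Studies and Essays Presented to R. Courant, Interscience, 1948, 187–204.
11. Gy. Maksa and Zs. Páles, *Wigner's theorem revisited*, Publ. Math. Debrecen 81 (2012), 243–249.
12. P. Šemrl and J. Väisälä, *Nonsurjective nearisometries of Banach spaces*, J. Funct. Anal. 198 (2003), 268–278.
13. D. Tan and X. Huang, *Phase-isometries on real normed spaces*, J. Math. Anal. Appl. 488 (2020), 124058; arXiv:1905.01637.
14. V. S. Varadarajan, *Geometry of Quantum Theory*, 2nd ed., Springer, 1985.
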